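\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M_{\lambda,\Lambda}}
\newcommand{\psp}{p^*_+}
\newcommand{\psm}{p^*_-}
\newcommand{\psc}{p^{**}_+}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A monotone map for radial nodal solutions]{A monotone map for radial nodal solutions of Pucci--Lane--Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galise, Iacopetti, Leoni and Pacella on the critical exponents for radial sign-changing solutions of the Lane--Emden problem for Pucci's operators in a ball. The passage from one nodal region to the next is encoded in a continuous nondecreasing map of the half-line, and the theorem is read off from its iterates. Besides basic ODE theory, the only input is the Felmer--Quaas theorem on positive entire solutions. The same iteration yields the concentration results of the four authors and their formulas for the limit energies.
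\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\lambda<\Lambda$ and a sign $\sigma\in\{+,-\}$. This paper deals with classical radial solutions, in the unit ball $B\subset\R^N$, of
\begin{equation}\label{P}
\begin{cases}
-\M^\sigma(D^2u)=|u|^{p-1}u & \text{in } B,\\
u=0 & \text{on } \partial B,\\
u(0)>0,
\end{cases}
\end{equation}
where $p>1$, and where Pucci's operators $\M^+(D^2u)$ and $\M^-(D^2u)$ are the supremum and the infimum of $\operatorname{tr}(AD^2u)$ over the symmetric matrices $\lambda I\le A\le\Lambda I$. Throughout, the numbers
\[
\tilde N_+:=\frac{\lambda}{\Lambda}(N-1)+1,\qquad \tilde N_-:=\frac{\Lambda}{\lambda}(N-1)+1
\]
are supposed to be larger than $2$.

Felmer and Quaas \cite{FQ} found two exponents $\psm<\psp$ such that \eqref{P} has a positive radial solution exactly when $p<p^*_\sigma$. Nodal solutions were obtained for small $p$ in \cite{GLP}. Galise, Iacopetti, Leoni and Pacella \cite{GILP} then discovered that, for $\M^+$, such solutions disappear at a third exponent, lying strictly between $\psm$ and $\psp$. Our main purpose is to give a simpler proof of their theorem, which we state in a slightly more precise form.

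\begin{theorem}\label{T1}
Let $k\ge2$.
\begin{itemize}
\item[i)] For $\sigma=-$, problem \eqref{P} has a radial solution with exactly $k$ nodal regions if and only if $p<\psm$.
\item[ii)] For $\sigma=+$, it has such a solution if and only if $p\in\A$, where $\A$ is an open set, independent of $k$, which contains $(1,\psm]$. The number $\psc:=\sup\A$ satisfies
\[
\psm<\psc<\psp .
\]
In particular, there is no radial sign-changing solution for $p\ge\psc$, and there are solutions with any number of nodal regions along a sequence $p_n\nearrow\psc$.
\end{itemize}
In both cases the radial solution with $k$ nodal regions is unique.
\end{theorem}

As in \cite{GILP}, no claim is made that $\A$ is an interval.

The argument also gives, with little extra work, the other four theorems of \cite{GILP}. To state them, let $u$ be the radial solution with $k\ge2$ nodal regions and let $0=r_0<r_1<\dots<r_k=1$ be the radii which bound these regions. For $i=0,\dots,k-1$, let $M_i=|u(s_i)|$ be the maximum of $|u|$ in $[r_i,r_{i+1}]$. We begin with the operator $\M^-$.

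\begin{theorem}\label{T2}
Let $\sigma=-$ and $p\nearrow\psm$. Then $M_0\to+\infty$, $r_1\to0$, $s_1\to0$, and $u\to\bar u$ in $C^2_{loc}(\overline B\setminus\{0\})$, where $\bar u$ is the radial solution with $k-1$ nodal regions of
\[
-\M^-(D^2\bar u)=|\bar u|^{\psm-1}\bar u\ \text{ in } B,\qquad \bar u=0\ \text{ on }\partial B,\qquad \bar u(0)<0 .
\]
Moreover $M_1,\dots,M_{k-1}$ have finite positive limits and, if $k\ge3$, the radii $r_i,s_i$ with $2\le i\le k-1$ have limits satisfying $0<\bar r_2<\bar s_2<\dots<\bar r_{k-1}<\bar s_{k-1}<1$.
\end{theorem}

If $w$ is a radial function of constant sign in a radial domain $\Omega$, and changes concavity at a single radius $\varrho$, its weighted energy is defined, following \cite{BGLP,GILP}, by
\begin{equation}\label{energy}
E_p(w):=\int_\Omega|w|^{p+1}\max\{|x|,\varrho\}^{\gamma}\,dx,\qquad \gamma:=2\,\frac{p+1}{p-1}-N .
\end{equation}
The total energy $E^T_p(u)$ is the sum of the energies of the restrictions of $u$ to its nodal regions. Let $U_-$ be the positive radial solution of $-\M^-(D^2U)=U^{\psm}$ in $\R^N$ with $U_-(0)=1$.

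\begin{theorem}\label{T3}
In the situation of Theorem \ref{T2}, $E^T_p(u)\to E_{\psm}(U_-)+E^T_{\psm}(\bar u)<+\infty$.
\end{theorem}

For $\M^+$ the result depends on the parity of $k$. Let $\bar v$ be the positive radial solution of \eqref{P} with $\sigma=+$ and $p=\psc$.

\begin{theorem}\label{T4}
Let $\sigma=+$ and let $p\to\psc$, $p\in\A$. Then $r_i\to0$ and $s_i\to0$ for $1\le i\le k-1$. There is $q_*\in(0,+\infty)$ such that
\[
\frac{M_{2j}}{M_{2j+1}}\to q_*,\qquad \frac{M_{2j+1}}{M_{2j+2}}\to+\infty
\]
whenever the indices are at most $k-1$. Furthermore:
\begin{itemize}
\item[i)] for even $k$, all the $M_i$ tend to $+\infty$ and $u\to0$ in $C^2_{loc}(\overline B\setminus\{0\})$;
\item[ii)] for odd $k$, $M_i\to+\infty$ if $i\le k-2$, $M_{k-1}\to\bar v(0)$, and $u\to\bar v$ in $C^2_{loc}(\overline B\setminus\{0\})$.
\end{itemize}
\end{theorem}

Let $W_-$ be the positive radial solution of
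\begin{equation}\label{ext}
-\M^-(D^2W)=W^{\psc}\ \text{ in }\R^N\setminus\overline B,\qquad W=0\ \text{ on }\partial B,
\end{equation}
which is fast decaying, in the sense that $r^{2/(\psc-1)}W_-(r)\to0$ as $r\to+\infty$. Its existence and uniqueness, known from \cite{GIL}, are proved again in Section 4.

\begin{theorem}\label{T5}
In the situation of Theorem \ref{T4}, $E^T_p(u)\to\lceil k/2\rceil E_{\psc}(\bar v)+\lfloor k/2\rfloor E_{\psc}(W_-)<+\infty$.
\end{theorem}

In \cite{GILP}, Theorem \ref{T1} is deduced from the classification of solutions in exterior domains \cite{GIL}, from the asymptotic analysis of positive solutions \cite{BGLP}, and from the continuity of a critical shooting slope, which requires Pohozaev-type estimates. The other theorems are then proved by blow-up arguments and induction on $k$. We use none of these results. Instead, we describe each nodal region by the scale-invariant number $\tau_i=s_iM_i^{(p-1)/2}$. The central region is simply the case $\tau=0$, and $\tau_{i+1}$ is a continuous nondecreasing function of $\tau_i$, provided that we give this function the value $0$ when there is no further zero. All five theorems follow by iterating it.

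Several ingredients come from earlier work. The gluing of positive and negative pieces is used in \cite{GLP,GILP}. The definition of $\psc$ as a supremum, and the use of the order of trajectories to pass from two nodal regions to $k$, are from \cite{GILP}. The variables \eqref{XY} are those of Maia and Nornberg \cite{MN}. Arguments close to Lemmas \ref{Lmon} and \ref{Linfl} appear in \cite{FQ,GIL,MN}, and the saddle connection used in Lemma \ref{Lord} is the way in which Maia, Nornberg and Pacella \cite{MNP} treat exterior domains. What we add is the map, its continuity across the set where it vanishes, and the resulting short deductions.

Section 2 contains three phase plane lemmas about positive solutions. In Section 3 we define the map and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T4} are proved in Section 4, and Theorems \ref{T3} and \ref{T5} in Section 5.

\section{Preliminaries on positive radial solutions}

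We write
\[
\alpha:=\frac{2}{p-1},\qquad \nu:=\tilde N_\sigma-2>0,\qquad
m(\xi):=\begin{cases}c\,\xi&\text{if }\xi\le0,\\ d\,\xi&\text{if }\xi\ge0,\end{cases}
\]
where $(c,d)=(\lambda,\Lambda)$ if $\sigma=+$ and $(c,d)=(\Lambda,\lambda)$ if $\sigma=-$. For radial functions, the equation in \eqref{P} reads
\begin{equation}\label{ode}
m(v'')+(N-1)\,m(v'/r)+|v|^{p-1}v=0 .
\end{equation}
Solved for $v''$, this equation is locally Lipschitz for $r>0$ and has linear growth in $v'$. Hence a nontrivial solution has only simple zeros, and can be continued in $(0,+\infty)$ as long as it is bounded. If $v$ is a solution, so are its \emph{rescalings} $\mu^\alpha v(\mu r)$, $\mu>0$, while $-v$ solves the equation with $-\sigma$ in place of $\sigma$.

For $\tau\ge0$, let $v_\tau$ be the solution of \eqref{ode} with
\[
v_\tau(\tau)=1,\qquad v_\tau'(\tau)=0 .
\]

\begin{lemma}\label{Lcont}
The solution $v_\tau$ exists and is unique also for $\tau=0$. It depends continuously on $(\tau,p)\in[0,+\infty)\times(1,+\infty)$, in the $C^2$ norm on compact sets of positive radii in its interval of existence.
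\end{lemma}

\begin{proof}
Only $\tau$ near $0$ needs an argument. Let $p$ vary in a bounded set and fix $\theta\in(0,1)$ with $\theta^p>(N-1)/N$. For small $\delta$ and $\tau\in[0,\delta]$, the map
\[
v\mapsto 1-\frac1c\int_0^r s^{1-N}\int_0^s\chi_{\{z>\tau\}}\,z^{N-1}v(z)^p\,dz\,ds
\]
is a uniform contraction of $\{v\in C([0,\delta]):\theta\le v\le1\}$, continuous in $(\tau,p)$. On $[\tau,\delta]$ its fixed point satisfies $c\Delta v+v^p=0$ and $0\le-cv'/r\le1/N$, whence $cv''\le(N-1)/N-\theta^p<0$. So it solves \eqref{ode} there. Since $v(\delta)$ and $v'(\delta)$ are continuous in $(\tau,p)$, the standard theory gives the continuous dependence. Finally, a $C^2$ radial solution with $v(0)=1$ has $D^2v(0)=-(cN)^{-1}I$, so near $0$ it solves $c\Delta v+v^p=0$ and coincides with the fixed point for $\tau=0$.
\end{proof}

The following is the only result on Pucci's operators that we quote. It is contained in \cite[Theorems 1.1 and 1.2]{FQ}, where the exponents $p^*_\pm$ are introduced.

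\begin{theorem}[Felmer--Quaas]\label{FQ}
There are exponents $1<\psm<\psp$ such that $v_0$ has a zero if and only if $p<p^*_\sigma$. If $p>p^*_\sigma$, then $r^\alpha v_0(r)$ does not tend to $0$ as $r\to+\infty$.
\end{theorem}

Where a solution $v$ is positive, we use the scale-invariant quantities
\begin{equation}\label{XY}
X:=-\frac{rv'}{v},\qquad Y:=r^2v^{p-1},\qquad S:=r^{\alpha+1}|v'|=|X|\,Y^{1/(p-1)} .
\end{equation}
With a dot denoting the derivative in $t=\log r$, we have $\dot X=X+X^2-r^2v''/v$. Therefore $(X,Y)$ solves the locally Lipschitz autonomous system
\begin{equation}\label{sys}
\begin{cases}
\dot X=F(X,Y):=X+X^2-m^{-1}\big(-(N-1)m(-X)-Y\big),\\
\dot Y=(p-1)(\alpha-X)Y .
\end{cases}
\end{equation}
Three properties of $F$ will be used.
\begin{itemize}
\item[(a)] $F$ is strictly increasing in $Y$, and $Y/\Lambda\le F(X,Y)-F(X,0)\le Y/\lambda$ for $Y\ge0$.
\item[(b)] $F(X,0)=X(X-\nu)$ for $X\ge0$, and $F(X,0)=X^2+(\tilde N_{-\sigma}-2)|X|\ge X^2$ for $X\le0$.
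\item[(c)] Near a zero of $F$ with $X>0$, the argument of $m^{-1}$ is positive. Thus $F=X(X-\nu)+Y/d$ there, and along a solution
\begin{equation}\label{ddX}
\ddot X=(2X-\nu)\dot X+(p-1)(\alpha-X)\,Y/d .
\end{equation}
\end{itemize}

Consider $v_\tau$. Its orbit passes through $(0,\tau^2)$ if $\tau>0$, and issues from $(0,0)$ if $\tau=0$. By (a) and (b), $X$ can cross $0$ only upwards. So, in the interval of positivity, $\tau$ is the only critical point and $v_\tau\le1$. If $\tau>0$, the inequality $\dot X\ge X^2$ makes $X$ tend to $-\infty$ in finite backward time, which means that $v_\tau$ has a last zero $\rho\in(0,\tau)$. We put $\rho=0$ if $\tau=0$. Let $R\in(\tau,+\infty]$ be the first zero after $\tau$. Since $\dot X>X(X-\nu)$ for $X\ge 0$,
\[
R<+\infty\iff X\text{ reaches the value }\nu\iff X\to+\infty\ \text{ as } r\nearrow R .
\]
By Lemma \ref{Lcont} and the simplicity of zeros, $\rho$ and $R$ are continuous in $(\tau,p)$.

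We call the restriction of $v_\tau$ to $(\rho,R)$ an \emph{arc}. The arc is \emph{vanishing} if $R<+\infty$. It is a \emph{separatrix} if $\alpha<\nu$, $\dot X>0$ for $r>\tau$, and $(X,Y)\to(\nu,0)$.

\begin{lemma}\label{Lmon}
Along any arc, $\dot X$ changes sign at each of its zeros. Along a vanishing arc, $\dot X>0$.
\end{lemma}

\begin{proof}
At a zero of $\dot X$ we have $X>0$, and also $X\ne\alpha$, because the orbit is not a stationary point. By \eqref{ddX}, $\ddot X$ is nonzero there and has the sign of $\alpha-X$.

Let the arc be vanishing. Then $\dot X>0$ for $r$ near $\tau$, where $v''<0$, and for $r$ near $R$, where $X>\nu$. If $\dot X$ had zeros, we would have $X=X_0>\alpha$ at the first one and $X=X_1<\alpha$ at the last one. Before the first zero, the orbit is a graph $Y=g_0(X)$ over $(0,X_0]$; after the last, it is a graph $Y=g_1(X)$ over $[X_1,+\infty)$. Now $F$ is positive on these graphs, except at $(X_0,g_0(X_0))$ and $(X_1,g_1(X_1))$, where it is zero. By (a), $g_0>g_1$ at $X_1$ and $g_0<g_1$ at $X_0$. So the graphs meet and the orbit is periodic, contrary to $X\to+\infty$.
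\end{proof}

\begin{lemma}\label{Llim}
Let $(\tau_n,p_n)\to(\tau,p)$. Suppose that the arcs corresponding to $(\tau_n,p_n)$ are vanishing and that the limit arc is not. Then the limit arc is a separatrix. Moreover, for each $\e>0$ there is an arbitrarily large $r_\e$ such that, for large $n$,
\begin{equation}\label{tail}
X_n\ge\alpha_n+\frac{\nu-\alpha}{2},\qquad Y_n\le\e,\qquad S_n\le\e\qquad\text{in }[r_\e,R_n).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{Lcont} and \ref{Lmon}, the limit arc satisfies $\dot X\ge0$, and hence $\dot X>0$. So $X$ increases to some $L\in(0,\nu]$.

Suppose that $L\le\alpha$. Then $Y$ increases, and it is bounded, since otherwise $\dot X\to+\infty$. The orbit thus tends to a stationary point $P$ with $Y>0$, which forces $L=\alpha$. Near $P$, we write \eqref{ddX} as
\[
\ddot X=(2\alpha-\nu)\dot X+(\alpha-X)\big((p-1)Y/d-2\dot X\big).
\]
If $2\alpha\ge\nu$, this is eventually positive, which is incompatible with $0<\dot X\to0$. If $2\alpha<\nu$, the linearization at $P$ has negative trace $2\alpha-\nu$ and positive determinant. Then $P$ is surrounded by a small ellipse on which the field points strictly inwards, also for exponents close to $p$. For large $n$ the $n$-th orbit enters this ellipse, contrary to $X_n\to+\infty$.

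Therefore $L>\alpha$. It follows that $Y\to0$ and $\dot X\to L(L-\nu)$, so that $L=\nu$ and the arc is a separatrix. In particular $S\to0$. Choose $r_\e$ so large that, at this radius, the limit arc satisfies the three inequalities \eqref{tail} strictly, together with $Y/(\lambda X)<\nu-\alpha$. For large $n$, the $n$-th arc does the same. Beyond $r_\e$, $X_n$ increases, so $Y_n$ decreases. Finally $S_n$ decreases too, because by (a) and (b)
\[
\frac{\dot S_n}{S_n}=\frac{F(X_n,Y_n)}{X_n}+\alpha_n-X_n\le\alpha_n-\nu+\frac{Y_n}{\lambda X_n}<0 .\qedhere
\]
\end{proof}

We define the \emph{exit slope} of an arc by $b_\sigma(\tau,p):=S(R)>0$ if the arc is vanishing, and by $b_\sigma(\tau,p):=0$ otherwise.

\begin{lemma}\label{Lord}
Let $\tau'>\tau$. If $v_\tau$ is vanishing or is a separatrix, then $v_{\tau'}$ is vanishing and $b_\sigma(\tau',p)\ge b_\sigma(\tau,p)$.
\end{lemma}

\begin{proof}
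For $r>\tau$, the orbit of $v_\tau$ is a graph $Y=g(X)$ over $(0,L)$, with $L=+\infty$ or $L=\nu$, on which $F>0$. The orbit of $v_{\tau'}$ starts above it, at $(0,\tau'^2)$, and cannot meet it. Hence it satisfies $\dot X>F(X,g(X))>0$ as long as $0<X<L$, so that $X$ exceeds every number smaller than $L$.

If $L=+\infty$, then $v_{\tau'}$ is vanishing. To compare the exit slopes, compare $S=XY^{1/(p-1)}$ on the two orbits at the same $X$ and let $X\to+\infty$.

If $L=\nu>\alpha$ and $v_{\tau'}$ were not vanishing, its orbit would tend to $(\nu,0)$ as well. By (c), the field is smooth near this point, with eigenvalues $\nu>0$, in the direction of the $X$-axis, and $(p-1)(\alpha-\nu)<0$. By the stable manifold theorem, only one orbit in $\{Y>0\}$ tends to $(\nu,0)$. This is a contradiction.
\end{proof}

\section{Critical exponents for radial nodal solutions}

We first attach an arc to each initial slope. For $\eta>0$, let $w$ solve \eqref{ode} with $w(1)=0$ and $w'(1)=\eta$. While $w'\ge0$, the function $w$ is concave, $Y$ increases and $\dot X\ge Y/\Lambda$. Hence $w$ has a first critical point $s>1$, and $w$ is a rescaling of $v_\tau$ with
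\[
\tau=\Theta_\sigma(\eta,p):=s\,w(s)^{1/\alpha}.
\]
Since $w''(s)<0$, the function $\Theta_\sigma$ is continuous. It is strictly increasing in $\eta$. Indeed, in $\{X\le0\}$ the orbit of $w$ is a graph over $(-\infty,0]$ which ends at $(0,\tau^2)$ and on which $|X|Y^{1/(p-1)}\to\eta$ as $X\to-\infty$, and two such graphs cannot cross. Also, $\Theta_\sigma(\cdot,p)$ is onto $(0,+\infty)$, because $\rho>0$ whenever $\tau>0$. These three facts show that setting $\Theta_\sigma(0,p):=0$ gives a continuous function on $[0,+\infty)\times(1,+\infty)$.

The map announced in the Introduction is
\[
T_\sigma(\tau,p):=\Theta_{-\sigma}\big(b_\sigma(\tau,p),p\big).
\]
It is positive if and only if $v_\tau$ is vanishing. In that case $-v_\tau$, continued beyond $R$, is a rescaling of the arc with sign $-\sigma$ and parameter $T_\sigma(\tau,p)$.

\begin{proposition}\label{PT}
The map $T_\sigma$ is continuous on $[0,+\infty)\times(1,+\infty)$ and nondecreasing in $\tau$. Moreover:
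\begin{itemize}
\item[i)] if $p<p^*_\sigma$, then $T_\sigma(\tau,p)>0$ for all $\tau\ge0$;
\item[ii)] if $p=p^*_\sigma$, then $T_\sigma(0,p)=0$ and $T_\sigma(\tau,p)>0$ for all $\tau>0$;
\item[iii)] if $p>p^*_\sigma$, then $T_\sigma=0$ in a neighborhood of $(0,p)$.
\end{itemize}
\end{proposition}

\begin{proof}
The exit slope is continuous at vanishing arcs, since zeros are simple, and at the other arcs, by the bound on $S_n$ in \eqref{tail}. It is nondecreasing in $\tau$ by Lemma \ref{Lord}. So $T_\sigma$ has the same properties.

By Theorem \ref{FQ}, $v_0$ is vanishing exactly for $p<p^*_\sigma$. By Lemma \ref{Llim}, it is therefore a separatrix for $p=p^*_\sigma$. Lemma \ref{Lord} now gives i) and ii). If iii) failed, Lemma \ref{Llim} would make $v_0$ a separatrix for some $p>p^*_\sigma$. Then $r^\alpha v_0=Y^{1/(p-1)}\to0$, contrary to Theorem \ref{FQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
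Let $\sigma_i:=(-1)^i\sigma$ and define
\begin{equation}\label{iter}
\tau_0:=0,\qquad \tau_{i+1}:=T_{\sigma_i}(\tau_i,p).
\end{equation}
A radial solution of \eqref{P} is a rescaling $\mu^\alpha v_0(\mu r)$, and it has $k$ nodal regions when $\mu$ is the $k$-th zero of $v_0$. So it is unique and, by the definition of $T_\pm$, it exists if and only if $\tau_1,\dots,\tau_k>0$.

i) Let $\sigma=-$. If $p\ge\psm$, then $\tau_1=0$. If $p<\psm$, then also $p<\psp$, and $\tau_i>0$ for all $i\ge1$ by Proposition \ref{PT}-i).

ii) Let $\sigma=+$, and consider the continuous function
\[
f(p):=\tau_2=T_-\big(T_+(0,p),p\big)
\]
and the open set $\A:=\{f>0\}$. For $p\le\psm$ we have $T_+(0,p)>0$, and so $f(p)>0$ by Proposition \ref{PT}-i), ii). For $p\ge\psp$ we have $f(p)=T_-(0,p)=0$. As $p\to\psp$, the point $(T_+(0,p),p)$ tends to $(0,\psp)$, so $f=0$ near $\psp$ by Proposition \ref{PT}-iii). Since $\A$ is open, it follows that $\psm<\sup\A<\psp$ and that $\sup\A\notin\A$.

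If $p\notin\A$, then $\tau_2=0$ and there is no sign-changing solution. If $p\in\A$, then $\tau_2>0$, and $\tau_1>0$ because $p<\psp$. Starting from $\tau_2\ge\tau_0$, the monotonicity of $T_\pm$ gives $\tau_{i+2}\ge\tau_i$ for all $i$. Hence $\tau_i>0$ for all $i\ge1$.
\end{proof}

\section{Asymptotic analysis of radial nodal solutions}

Let $u$ be the solution with $k$ nodal regions. For $0\le i\le k-1$, let $w_i$ be the arc with sign $\sigma_i$ and parameter $\tau_i$ given by \eqref{iter}, let $(\rho_i,R_i)$ be its interval, and put $\mu_i:=M_i^{1/\alpha}$. Then $u(r)=(-1)^iM_i\,w_i(\mu_ir)$ in $(r_i,r_{i+1})$, and this identity holds up to $r=1$ if $w_i$ is continued as a solution of \eqref{ode}. Since $r_{i+1}=R_i/\mu_i$ and $r_k=1$, we obtain
\begin{equation}\label{rel}
r_i=\frac{\rho_i}{\mu_i},\qquad s_i=\frac{\tau_i}{\mu_i},\qquad \mu_{k-1}=R_{k-1},\qquad \frac{\mu_i}{\mu_{i+1}}=\frac{R_i}{\rho_{i+1}}\quad(i\le k-2).
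\end{equation}
Thus it suffices to pass to the limit in \eqref{iter}.

\begin{proof}[Proof of Theorem \ref{T2}]
As $p\nearrow\psm$, we have $R_0\to+\infty$ and $\tau_1\to T_-(0,\psm)=0$. So the iteration starts afresh with the opposite sign: by continuity, $\tau_1,\tau_2,\dots$ tend to the terms $0,T_+(0,\psm),\dots$ of the sequence \eqref{iter} for $\sigma=+$ and $p=\psm$. Since $\psm\in\A$, the limits of $w_1,\dots,w_{k-1}$ are vanishing arcs. They are the arcs of the solution $-\bar u$ of \eqref{P} with $\sigma=+$, $p=\psm$ and $k-1$ nodal regions.

Comparing the relations \eqref{rel} for $u$ and for $-\bar u$, we see that for $i\ge1$ the numbers $M_i,r_i,s_i$ tend to the corresponding numbers of $-\bar u$ with index $i-1$. This gives the stated limits, including $r_1,s_1\to0$. Moreover $\mu_0=\mu_1R_0/\rho_1\to+\infty$. Finally, Lemma \ref{Lcont} shows that $u=-M_1w_1(\mu_1\cdot)\to\bar u$ in $C^2_{loc}(\overline B\setminus\{0\})$.
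\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $\tau_*:=T_+(0,\psc)$. Then $\tau_*>0$ because $\psc<\psp$, and $T_-(\tau_*,\psc)=0$ because $\psc\notin\A$. So the limit of the sequence \eqref{iter} is the periodic sequence $0,\tau_*,0,\tau_*,\dots$.

For even $i$, the limit of $w_i$ is a rescaling of $\bar v$, so that $\rho_i\to0$ and $R_i\to R_*:=\bar v(0)^{(\psc-1)/2}$. For odd $i$, the limit is the arc with sign $-$ and parameter $\tau_*$, which is a separatrix by Lemma \ref{Llim}. In this case $\rho_i\to\rho_*>0$ and $R_i\to+\infty$. By \eqref{rel},
\[
\frac{\mu_{2j}}{\mu_{2j+1}}\to\frac{R_*}{\rho_*},\qquad \frac{\mu_{2j+1}}{\mu_{2j+2}}\to+\infty,\qquad
\mu_{k-1}\to\begin{cases}+\infty&\text{if $k$ is even},\\ R_*&\text{if $k$ is odd}.\end{cases}
\]
This proves all the statements about the $M_i$. It also gives $r_i<s_i=\tau_i/\mu_i\to0$ for $i\ge1$, since either $\mu_i\to+\infty$ and $\tau_i$ is bounded, or $\mu_i\to R_*$ and $\tau_i\to0$.

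If $k$ is odd, $u=M_{k-1}w_{k-1}(\mu_{k-1}\cdot)\to\bar v$ by Lemma \ref{Lcont}. If $k$ is even, fix $\delta,\e>0$. Eventually $\mu_{k-1}\delta\ge r_\e$, so \eqref{tail}, applied to $w_{k-1}$, gives $r^2|u|^{p-1}\le\e$ and $r^{\alpha+1}|u'|\le\e$ on $[\delta,1]$. Thus $u\to0$ in $C^1([\delta,1])$ and, by \eqref{ode}, in $C^2([\delta,1])$.
\end{proof}

The separatrix found in this proof, rescaled so that its zero is at $r=1$, is a fast decaying solution $W_-$ of \eqref{ext}. It is the only positive radial one. Indeed, along any such solution $X<\nu$ and $Y\to0$, so that $\dot X=X(X-\nu)+o(1)$, and $X$ tends either to $0$ or to $\nu$. In the first case $Y$ would eventually increase. Hence the orbit tends to the saddle $(\nu,0)$, and only one orbit in $\{Y>0\}$ does so.

\section{Limit energies}

We first check that \eqref{energy} makes sense for the functions under consideration.

\begin{lemma}\label{Linfl}
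Along a vanishing arc or a separatrix, $v''$ has exactly one zero $\varrho$, and changes sign there.
\end{lemma}

\begin{proof}
We have $v''<0$ where $v'\ge0$. For $r>\tau$, put $Z:=Y/X$ and $D:=Z-(N-1)c$. By \eqref{ode}, $r^2v''/v=-\kappa XD$ with $\kappa(t)\in\{1/c,1/d\}$, and \eqref{sys} gives
\[
\dot D+\kappa ZD=(1-pX)Z .
\]
Since $X$ is increasing, $D\exp(\int\kappa Z\,dt)$ increases while $X<1/p$ and strictly decreases afterwards. It is positive for $r$ near $\tau$. It is negative for $r$ near $R$, because $Z\to0$. The claim follows.
\end{proof}

\begin{lemma}\label{Len}
If the arcs $v^n$ corresponding to $(\tau_n,p_n)\to(\tau,p)$ are vanishing, and $v$ is the limit arc, then $E_{p_n}(v^n)\to E_p(v)<+\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{Llim}, $v$ is vanishing or is a separatrix. Lemmas \ref{Lcont} and \ref{Linfl} give $\varrho_n\to\varrho>0$. The integrands in \eqref{energy}, extended by zero, converge almost everywhere and are uniformly bounded on bounded sets. This settles the case where $v$ is vanishing. Otherwise, take $\e<1$ and $r_\e>\varrho$ in Lemma \ref{Llim}. For large $n$, the region $|x|>r_\e$ contributes to $E_{p_n}(v^n)$ the amount
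\[
|\partial B|\int_{\log r_\e}^{\log R_n}Y_n^{\frac{p_n+1}{p_n-1}}\,dt .
\]
By \eqref{tail}, $Y_n\le\e$ and $\dot Y_n\le-\frac12(p_n-1)(\nu-\alpha)Y_n$ in this range. So the contribution is at most $C\e$, with $C$ independent of $n$ and $\e$. By Fatou's lemma the same holds for $v$, and we conclude by letting $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T5}]
The energy is invariant under rescaling, since $\gamma+N=\alpha(p+1)$. Therefore $E^T_p(u)=\sum_{i=0}^{k-1}E_p(w_i)$, and Lemma \ref{Len} applies to each term. The limit arcs were identified in Section 4. For $\sigma=-$, they are $U_-$ and the $k-1$ arcs of $-\bar u$. For $\sigma=+$, they are rescalings of $\bar v$ for the $\lceil k/2\rceil$ even indices, and of $W_-$ for the $\lfloor k/2\rfloor$ odd ones.
\end{proof}

\end{document}
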